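\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sa}{{\rm sa}}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\begin{document}
\title[Martin boundaries]{Martin boundaries of positive linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a Martin boundary theory for normal unital positive maps of von Neumann algebras, without assuming complete positivity. We show that the Martin kernels of a transient map converge to the boundary, and that its Poisson boundary is the weak closure of its Martin boundary. As consequences, we obtain a concrete description of the asymptotic lift of every normal unital positive map of a $\sigma$-finite algebra, and we prove the conjecture of Neshveyev and Tuset on convergence to the boundary for random walks on discrete quantum groups.
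\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a von Neumann algebra and let $\phi$ be a {\em UP map} on $M$, that is, a linear map of $M$ into itself that is normal, positive and unital. Two objects record what survives of the powers $\phi^n$ as $n\to\infty$. One is the {\em Poisson boundary} $B$, the space of fixed points of $\phi$. The other is the {\em asymptotic lift} $(N,\alpha,E)$ of \cite{Arv,AS}, a reversible system whose fixed space is $B$. Both $B$ and $N$ are JW$^*$-algebras \cite{ES,AS}, but their products are defined abstractly, and neither need be a subalgebra of $M$.

For completely positive maps these algebras can be located inside a dilation of $\phi$ \cite{Arv,Izu2}. No such dilation is available for positive maps. Arveson and St\o rmer \cite{AS} treated the case in which $N$ embeds in $M$, and they left open the problem of describing $(N,\alpha)$ concretely when it does not.

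For Markov chains, the classical answer to problems of this kind is Martin's. One forms ratios of Green functions, uses them to compactify the state space, and obtains a boundary. The theorem of Doob \cite{Doob} and Hunt \cite{Hunt} asserts that these ratios converge along the paths of the chain, and it identifies the Poisson boundary with the Martin boundary carrying its harmonic measure.

Following work of Biane \cite{Bia} and Izumi \cite{Izu}, Neshveyev and Tuset \cite{NT} constructed the Martin boundary of a random walk on a discrete quantum group and represented positive harmonic elements on it. They stated the analogue of the Doob--Hunt theorem as a conjecture. Jordans \cite{Jor} proved it for the dual of $SU_q(2)$ and showed that it is stable under monoidal equivalence, and the boundaries of the duals of free quantum groups were computed in \cite{VV,MN}. We know of no earlier proof in general. The classical argument reverses the paths at a last exit time and counts upcrossings, and it does not carry over.

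In this paper we construct a Martin boundary for all transient UP maps. Fix a normal state $\sigma$. The Martin kernel $K(\rho)\in M$ of a functional $\rho$ is the Radon--Nikodym derivative, for the Jordan product, of $\sum_n\rho\circ\phi^n$ with respect to $\sum_n\sigma\circ\phi^n$. Our main result, Theorem \ref{thm:main}, is that {\em the Martin kernel converges to the boundary, and its boundary value is the derivative of $\rho$ with respect to $\sigma$ on $B$}. The convergence is strong in the mean, and weak uniformly over all late stopping distributions. For Markov chains the second assertion is the Doob--Hunt theorem.

There are three consequences. First, {\em the Poisson boundary is the weak closure of the Martin boundary} (Theorem \ref{thm:pm}). Second, the space-time map associated with any UP map is transient. It follows that, for $\sigma$-finite $M$, {\em the asymptotic lift is always the weak closure of an explicit Jordan algebra of sequences, on which $\alpha$ acts as the shift} (Theorem \ref{thm:lift}). Third, {\em the Neshveyev--Tuset conjecture holds for every discrete quantum group} (Theorem \ref{thm:NT}).

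No paths or dilations appear in the proof. Kadison's Schwarz inequality yields an energy inequality for the Martin kernel. That inequality gives convergence in the mean, and it also defines a Hilbert space in which we can pass from means to individual times. In the last two applications the convergence is strong without any averaging. We do not know whether this is so for every transient UP map.

\section{Boundary values}\label{S:bv}

In this section we fix notation and explain what it means for an element of $M$ to have a value on the Poisson boundary.

\begin{rem}[Jordan products and definite sets]\label{rem:def}
We write $x\circ y=(xy+yx)/2$. A JW$^*$-algebra is a weak$^*$-closed operator system that is closed under this product; see \cite{HS}. Let $P$ be a unital positive map from a $C^*$-algebra to a JW$^*$-algebra. Then $P(x)^2\leq P(x^2)$ for self-adjoint $x$ (Kadison's inequality). The self-adjoint elements for which equality holds form the {\em definite set} of $P$. It is a norm-closed Jordan algebra, and $P(x\circ x')=P(x)\circ P(x')$ whenever $x$ belongs to it \cite[\S 2.1]{Sto}. For a completely positive map of $C^*$-algebras it is the self-adjoint part of the multiplicative domain \cite{Choi}.
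\end{rem}

We require Sakai's linear Radon--Nikodym theorem \cite[\S 1.24]{Sak}, whose proof is valid for Jordan algebras.

\begin{lem}\label{lem:sakai}
Let $\omega$ be a faithful normal positive functional on a JW$^*$-algebra, and let $\rho$ be a self-adjoint normal functional with $a\omega\leq\rho\leq b\omega$, where $a,b\in\mathbb R$. There is a unique self-adjoint element $h=d\rho/d\omega$ such that $\rho(x)=\omega(h\circ x)$ for all $x$. It satisfies $a\one\leq h\leq b\one$, and it maximizes $2\rho(x)-\omega(x^2)$ over self-adjoint $x$. The maximum is $\rho(h)=\omega(h^2)$.
\end{lem}

\begin{proof}
We may assume that $a=-1$ and $b=1$. The functionals $\omega(h\circ\,\cdot\,)$ with $-\one\leq h\leq\one$ form a weakly compact convex set. No self-adjoint $x$ separates $\rho$ from this set, because $h=\operatorname{sign}x$ gives $\omega(h\circ x)=\omega(|x|)\geq\rho(x)$. So $h$ exists. The remaining assertions follow from the identity $2\rho(x)-\omega(x^2)=\omega(h^2)-\omega((x-h)^2)$.
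\end{proof}

Now let $\phi$ be a UP map on a von Neumann algebra $M$, and put $B=\{y\in M:\phi(y)=y\}$. For $y\in B^\sa$ the sequence $\phi^n(y^2)$ increases, and we write
$$
y\bullet y=\lim_{n\to\infty}\phi^n(y^2).
$$
With the product obtained from this by polarization, and with the order and weak$^*$ topology inherited from $M$, the space $B$ is isomorphic to a JW$^*$-algebra \cite[Corollary 1.6]{ES}. If $\phi$ is completely positive, then $B$ is a von Neumann algebra and $\bullet$ is its Jordan product \cite{Izu}.

For $\rho\in M_*$ we write $\rho_n=\rho\circ\phi^n$. We fix a normal state $\sigma$ whose {\em Green weight}
$$
G=\sum_{n=0}^\infty\sigma_n
$$
is faithful; $\sigma$ itself need not be. Since every $\sigma_n$ agrees with $\sigma$ on $B$, the restriction of $\sigma$ to $B$ is faithful.

Let $\D$ be the real vector space of self-adjoint $\rho\in M_*$ such that
\begin{equation}\label{eq:D}
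\pm\rho\leq c\,(\sigma_0+\dots+\sigma_l)
\end{equation}
for some $c$ and $l$. It is spanned by its positive part $\D_+$ and is invariant under $\rho\mapsto\rho_1$. Applying Lemma \ref{lem:sakai} in $B$, we obtain for each $\rho\in\D$ a unique $H(\rho)\in B^\sa$ with
\begin{equation}\label{eq:H}
\rho(y)=\sigma(H(\rho)\bullet y),\qquad y\in B.
\end{equation}
Clearly $H(\rho_1)=H(\rho)$. The next two results show that $\D$ is large enough.

\begin{lem}\label{lem:total}
Put $\omega=\sum_n2^{-n}\sigma_n$. Let $x_j\in M^\sa$ be a Cauchy sequence for the norm $\omega(x^2)^{1/2}$ such that $\rho(x_j)\to0$ for every $\rho\in\D$. Then $\omega(x_j^2)\to0$. In particular, $\D$ separates the points of $M$.
\end{lem}

\begin{proof}
Represent $M$ on the GNS space of $\omega$, with cyclic and separating vector $\xi$, and let $v=\lim_jx_j\xi$. There are positive contractions $c_l\in M'$, increasing to $\one$, such that $\langle xc_l\xi,\xi\rangle=\sum_{n\leq l}2^{-n}\sigma_n(x)$. For self-adjoint $b\in M'$, the functional $x\mapsto\langle x\xi,c_l^{1/2}bc_l^{1/2}\xi\rangle$ belongs to $\D$. Hence $v\perp c_l^{1/2}bc_l^{1/2}\xi$. Letting $l\to\infty$ gives $v\perp M'\xi$, so $v=0$.
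\end{proof}

\begin{lem}\label{lem:dense}
The JW$^*$-subalgebra $B_0$ of $B$ generated by the elements $H(\rho)$, $\rho\in\D$, is all of $B$.
\end{lem}

\begin{proof}
We claim first that $H(\D)$ is dense in $B^\sa$ for the norm $\|y\|_\sigma=\sigma(y\bullet y)^{1/2}$. Let $\zeta=\lim_jy_j$ be a vector in the completion that is orthogonal to $H(\D)$. By (\ref{eq:H}), $\rho(y_j)\to0$ for all $\rho\in\D$. Since $\sigma_n(y^2)\leq\|y\|_\sigma^2$, Lemma \ref{lem:total} applies, and $\sigma_n(y_j^2)\to0$ for each $n$. The form $\sigma(y\bullet y')-\sigma_n(y\circ y')$ is positive semidefinite on $B^\sa$, so
$$
|\sigma(y\bullet y_j)-\sigma_n(y\circ y_j)|\leq\big(\|y\|_\sigma^2-\sigma_n(y^2)\big)^{1/2}\|y_j\|_\sigma,\qquad y\in B^\sa.
$$
Letting $j\to\infty$ and then $n\to\infty$, we find that $\zeta\perp y$. Thus $\zeta=0$, as claimed.

For the rest of the proof we realize $B$ as a JW$^*$-algebra of operators on a Hilbert space and use its operator notation. Given $y\in B^\sa$, choose $y_j\in B_0^\sa$ with $\sigma((y_j-y)^2)\leq4^{-j}$, $j\geq1$. Put
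$$
Y_n=\sum_{j=1}^n2^j(y_j-y)^2,\qquad b_t=\lim_{n\to\infty}(\one+tY_n)^{-1}\in B,\quad t>0.
$$
Then $\sigma(\one-b_t)\leq t$, so $b_t$ increases to $\one$ as $t\downarrow0$. Also $b_t^{1/2}(\one+tY_n)b_t^{1/2}\leq\one$ for all $n$, so $y_j\eta\to y\eta$ for every $\eta$ in the range of $b_t^{1/2}$. These vectors $\eta$ span a dense subspace, and
$$
(y_j-i)^{-1}(y-i)\eta-\eta=(y_j-i)^{-1}(y-y_j)\eta\to0.
$$
Therefore $(y_j-i)^{-1}\to(y-i)^{-1}$ strongly. It follows that $(y-i)^{-1}\in B_0$, and hence $y\in B_0$.
\end{proof}

\begin{rem}\label{rem:fs}
If $M$ is a direct product of a sequence of von Neumann algebras, then both lemmas remain true with $\D$ replaced by its finitely supported elements. It suffices to multiply $b$ by a central projection in the proof of Lemma \ref{lem:total}.
\end{rem}

By a {\em boundary projection} we mean a unital positive map $P:M\to B$, not necessarily normal, such that $P(y)=y$ and $P(y^2)=y\bullet y$ for all $y\in B^\sa$. Every point-weak$^*$ cluster point of the averages
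$$
A_m=\frac1m\sum_{n<m}\phi^n
$$
is one. Since $B^\sa$ lies in the definite set of $P$, we have
\begin{equation}\label{eq:P}
P((x-y)^2)=P(x^2)-2\,y\bullet P(x)+y\bullet y,\qquad x\in M^\sa,\ y\in B^\sa.
\end{equation}

\begin{lem}\label{lem:reg}
Let $\mathcal P$ be a nonempty family of boundary projections. Let $\mathcal R$ be the set of $x\in M^\sa$ for which there is $\Lambda(x)\in B^\sa$ with
$$
\sigma\big(P((x-\Lambda(x))^2)\big)=0,\qquad P\in\mathcal P.
$$
Then $\mathcal R$ is a norm-closed unital Jordan algebra, $\Lambda$ is a Jordan homomorphism, and every $P\in\mathcal P$ agrees with $\Lambda$ on $\mathcal R$. If $\phi$ and the maps $P$ are completely positive, then $\mathcal R+i\mathcal R$ is a $C^*$-algebra and $\Lambda$ extends to a $*$-homomorphism on it.
\end{lem}

\begin{proof}
The right side of (\ref{eq:P}) is the sum of the two positive elements $P(x^2)-P(x)\bullet P(x)$ and $(P(x)-y)\bullet(P(x)-y)$, and $\sigma$ is faithful on $B$. So $\mathcal R$ consists of those $x$ that lie in the definite set of every $P\in\mathcal P$ and for which $P(x)$ does not depend on $P$. Now use Remark \ref{rem:def}.
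\end{proof}

When $\mathcal P$ is the set of cluster points of $(A_m)$, the condition of Lemma \ref{lem:reg} becomes
$$
\lim_{m\to\infty}\frac1m\sum_{n<m}\sigma_n\big((x-\Lambda(x))^2\big)=0,
$$
and we then say that $x$ has the {\em boundary value} $\Lambda(x)$. In that case $A_m(x)\to\Lambda(x)$ weak$^*$.

\section{The Martin kernel}\label{S:mk}

We call $(\phi,\sigma)$ {\em transient} if the Green weight $G$ is semifinite, and we assume this throughout Sections \ref{S:mk} and \ref{S:cb}. For a Markov chain it means that the Green function is finite. It also holds whenever $\one$ is a transient projection in the sense of \cite{GK}.

The purpose of this section is to form the ratio of $\sum_n\rho_n$ to $G$. We approximate both by the bounded functionals
$$
\rho^{(r)}=\sum_{n=0}^\infty r^n\rho_n,\qquad G_r=\sigma^{(r)},\qquad \tfrac12\leq r<1.
$$
Each $G_r$ is faithful. If $\rho$ satisfies (\ref{eq:D}), then $\pm\rho\leq cr^{-l}G_r$ and $\pm\rho^{(r)}\leq c(l+1)r^{-l}G_r$. Thus $d\rho/dG_r$ and $d\rho^{(r)}/dG_r$ exist and are bounded uniformly in $r$.

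\begin{lem}\label{lem:dens}
For $\theta\in\D$, the elements $z_r=d\theta/dG_r$ converge strongly as $r\uparrow1$. The limit $z=\delta(\theta)$ is the unique self-adjoint element such that $G(z^2)<\infty$ and
\begin{equation}\label{eq:delta}
\theta(x)=G(z\circ x)\quad\text{for all }x\in M^\sa\text{ with }G(x^2)<\infty.
\end{equation}
If $\theta\geq0$, then $z\geq0$ and $G(z)=\theta(\one)$.
\end{lem}

\begin{proof}
For $t<r$ we have $G_t(z_r^2)\leq G_r(z_r^2)=\theta(z_r)$, and therefore
$$
G_t((z_t-z_r)^2)=\theta(z_t)-2\theta(z_r)+G_t(z_r^2)\leq\theta(z_t)-\theta(z_r).
$$
So $\theta(z_r)$ decreases to a limit $q\geq0$. Since $G_t\geq G_{1/2}$, the bounded family $z_r$ converges strongly to some $z$. Moreover $G_t(z^2)\leq q$ for all $t$, and $G_t((z_t-z)^2)\leq\theta(z_t)-q\to0$. If $G(x^2)<\infty$, the Cauchy--Schwarz inequality now gives
$$
\theta(x)=G_t(z_t\circ x)=G_t(z\circ x)+o(1)\to G(z\circ x),\qquad t\uparrow1.
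$$
This is (\ref{eq:delta}). Uniqueness follows because $G$ is faithful.

Suppose that $\theta\geq0$. Then $z_r\geq0$ and $G_t(z_r)\leq G_r(z_r)=\theta(\one)$, so $z\geq0$ and $G(z)\leq\theta(\one)$. For the opposite inequality we use the modular theory of $G$ \cite{Tak}. Let $\eta$ be its GNS map, let $\Delta$ and $J$ be the modular operator and conjugation, and let $\gamma_t$ be the modular group. Given $x$ with $0\leq x\leq\one$ and $G(x)<\infty$, put
$$
\hat x=\int_{-\infty}^\infty\frac{\gamma_t(x)}{\cosh\pi t}\,dt.
$$
Then $0\leq\hat x\leq\one$, $G(\hat x)=G(x)$, and $\eta(\hat x)=2\Delta^{1/2}(1+\Delta)^{-1}\eta(x)$. Since $z$, $x$ and $\hat x$ are self-adjoint,
$$
G(z\circ\hat x)=\tfrac12\langle(1+\Delta)\eta(\hat x),\eta(z)\rangle=\langle\Delta^{1/2}\eta(x),\eta(z)\rangle=\langle J\eta(x),\eta(z)\rangle.
$$
The standard identity $aJ\eta(x)=JxJ\eta(a)$, with $a=z^{1/2}$, turns this into
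$$
\theta(\hat x)=\langle JxJ\eta(z^{1/2}),\eta(z^{1/2})\rangle\leq G(z).
$$
As $G$ is semifinite, we may let $x$ increase to $\one$. Then $\hat x$ increases to $\one$, and $\theta(\one)\leq G(z)$.
\end{proof}

Note that (\ref{eq:delta}) implies $\theta(\delta(\rho))=\rho(\delta(\theta))$ for $\rho,\theta\in\D$.

\begin{prop}\label{prop:K}
For $\rho\in\D$, the weak$^*$ limit
$$
K(\rho)=\lim_{r\uparrow1}\frac{d\rho^{(r)}}{dG_r}
$$
exists, and it is characterized by
\begin{equation}\label{eq:K}
\theta(K(\rho))=\sum_{n=0}^\infty\rho_n(\delta(\theta)),\qquad\theta\in\D.
\end{equation}
The map $K:\D\to M^\sa$ is linear and positive, $K(\sigma)=\one$, and $K(\rho-\rho_1)=\delta(\rho)$.
\end{prop}

\begin{proof}
Put $h_r=d\rho^{(r)}/dG_r$. Take $\theta\in\D_+$, with $z_r$ and $z$ as above. Then
$$
\theta(h_r)=G_r(z_r\circ h_r)=\sum_nr^n\rho_n(z_r).
$$
The nonnegative sequences $(r^n\sigma_n(z_r))_n$ converge termwise to $(\sigma_n(z))_n$, and by Lemma \ref{lem:dens} all of these sequences have the same sum $\theta(\one)$. Hence they converge in $\ell^1$. By (\ref{eq:D}), the tails of the series for $\theta(h_r)$ are then uniformly small as $r\uparrow1$, so $\theta(h_r)\to\sum_n\rho_n(z)$. Since $h_r$ is bounded and $\D$ separates points, the limit $K(\rho)$ exists and is determined by (\ref{eq:K}). Linearity, positivity and $K(\sigma)=\one$ are clear. For $\rho-\rho_1$ the series in (\ref{eq:K}) telescopes to $\rho(\delta(\theta))=\theta(\delta(\rho))$.
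\end{proof}

\begin{defn}
The element $K(\rho)$ is the {\em Martin kernel} of $\rho$. The {\em Martin compactification} is the norm-closed Jordan algebra generated by the Martin kernels. The {\em Martin boundary} $\partial$ is its quotient by the closed ideal generated by the elements $\delta(\rho)$, $\rho\in\D$. For completely positive $\phi$ we also consider the $C^*$-algebras defined in the same way.
\end{defn}

\begin{rem}[An example]
Consider the map $\phi(x)=s^*xs$ on $\mathcal B(\ell^2(\mathbb N))$, where $s$ is the unilateral shift. Its asymptotic lift does not embed \cite{AS}. Let $\sigma$ be the vector state of the first basis vector. Then $G$ is the trace, and $\D$ consists of the finite self-adjoint matrices. Extending $K$ complex-linearly, we find that the kernel of the matrix unit $e_{ij}$ is $\sum_ns^ne_{ij}s^{*n}=s^is^{*j}$. So the $C^*$-algebraic Martin compactification is the Toeplitz algebra, the ideal is the compact operators, and the Martin boundary is $C(\mathbb T)$. The Poisson boundary is the space of all Toeplitz operators, which is isomorphic to $L^\infty(\mathbb T)$.
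\end{rem}

\section{Convergence to the boundary}\label{S:cb}

In this section we prove the main theorem. For $n\geq0$, let
$$
\mathcal C_n=\Big\{\nu\in\D_+:\ \nu(\one)\leq1,\quad\sum_{k\geq0}\nu_k\leq\sum_{k\geq n}\sigma_k\Big\},
$$
the second inequality being one between weights. This set contains every $\nu$ with $0\leq\nu\leq\sigma_n$. If $\rho\in\D_+$ satisfies (\ref{eq:D}), then $\rho_n\in c(l+1)\,\mathcal C_n$ for all $n$.

\begin{thm}\label{thm:main}
Let $(\phi,\sigma)$ be transient, let $\rho\in\D$, and put $f=K(\rho)-H(\rho)$. Then:
\begin{enumerate}
\item[(i)] $K(\rho)$ has the boundary value $H(\rho)$; that is, $\frac1m\sum_{n<m}\sigma_n(f^2)\to0$.
\item[(ii)] $\sup\{|\nu(f)|:\nu\in\mathcal C_n\}\to0$ as $n\to\infty$.
\end{enumerate}
In particular, $\phi^n(K(\rho))\to H(\rho)$ in the weak$^*$ topology.
\end{thm}

Both parts rest on the following energy inequality.

\begin{lem}\label{lem:energy}
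For $\rho\in\D$ and $m\geq1$,
\begin{equation}\label{eq:energy}
\sum_{n<m}\Big(2\rho_n(K(\rho))-\sigma_n(K(\rho)^2)\Big)\geq m\,\sigma(H(\rho)\bullet H(\rho)).
\end{equation}
\end{lem}

\begin{proof}
Write $H=H(\rho)$ and fix $r$. The function $F(x)=2\rho^{(r)}(x)-G_r(x^2)$ on $M^\sa$ attains its maximum at $h=d\rho^{(r)}/dG_r$. Splitting off the first $m$ terms of both series, we get
$$
F(h)=\sum_{n<m}r^n\big(2\rho_n(h)-\sigma_n(h^2)\big)+r^m\Big(2\rho^{(r)}(\phi^m(h))-G_r(\phi^m(h^2))\Big).
$$
By Kadison's inequality, the expression multiplying $r^m$ is at most $F(\phi^m(h))$, and hence at most $F(h)$. On the other hand, $\rho_n(H)=\sigma(H\bullet H)$ and $\sigma_n(H^2)\leq\sigma(H\bullet H)$ for every $n$, so
$$
F(h)\geq F(H)\geq\frac{\sigma(H\bullet H)}{1-r}.
$$
Combining these, we obtain
$$
\sum_{n<m}r^n\big(2\rho_n(h)-\sigma_n(h^2)\big)\geq\frac{1-r^m}{1-r}\,\sigma(H\bullet H).
$$
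Now let $r\uparrow1$. Then $h\to K(\rho)$ weak$^*$, and each function $x\mapsto\sigma_n(x^2)$ is weak$^*$ lower semicontinuous on $M^\sa$. This gives (\ref{eq:energy}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Write $K=K(\rho)$ and $H=H(\rho)$, and let $P$ be a cluster point of $(A_m)$. Dividing (\ref{eq:energy}) by $m$ and passing to the limit gives
$$
2\rho(P(K))-\sigma(P(K^2))\geq\sigma(H\bullet H).
$$
By (\ref{eq:H}), $\rho(P(K))=\sigma(H\bullet P(K))$. So by (\ref{eq:P}), the last inequality says that $\sigma(P(f^2))\leq0$. As $P$ was arbitrary, (i) follows. We record that, as a consequence,
\begin{equation}\label{eq:mean}
A_m(K(\theta)-H(\theta))\to0\quad\text{weak$^*$ for every }\theta\in\D.
\end{equation}

(ii) Define a symmetric bilinear form on $\D$ by
$$
[\nu,\theta]=\nu(K(\theta))+\theta(K(\nu))-\sigma(H(\nu)\bullet H(\theta)).
$$
It is positive semidefinite, by the case $m=1$ of (\ref{eq:energy}). Let $\mathcal H$ be the associated real Hilbert space. By (\ref{eq:H}), we can also write
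\begin{equation}\label{eq:form}
[\nu,\theta]=\nu\big(K(\theta)-H(\theta)\big)+\theta(K(\nu)).
\end{equation}

We need two estimates for $\nu\in\mathcal C_n$. Both come from (\ref{eq:K}) and Lemma \ref{lem:dens}. First,
\begin{equation}\label{eq:bdd}
[\nu,\nu]\leq2\nu(K(\nu))=2\sum_k\nu_k(\delta(\nu))\leq2G(\delta(\nu))=2\nu(\one)\leq2.
\end{equation}
Second, for $\theta\in\D_+$,
\begin{equation}\label{eq:far}
0\leq\nu(\delta(\theta))\leq\theta(K(\nu))\leq\sum_{k\geq n}\sigma_k(\delta(\theta)),
\end{equation}
and the right side tends to $0$ as $n\to\infty$ because $G(\delta(\theta))<\infty$.

We claim that the averages $\bar\rho_m=\frac1m\sum_{n<m}\rho_n$ tend weakly to $0$ in $\mathcal H$. We may assume that $\rho\geq0$, so that $\rho_n\in c'\mathcal C_n$ for a constant $c'$. The averages are bounded in $\mathcal H$ by (\ref{eq:bdd}). For $\theta\in\D$, (\ref{eq:form}) gives
$$
[\bar\rho_m,\theta]=\rho\big(A_m(K(\theta)-H(\theta))\big)+\frac1m\sum_{n<m}\theta(K(\rho_n)).
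$$
The first term tends to $0$ by (\ref{eq:mean}) and the second by (\ref{eq:far}). This proves the claim.

Now suppose that (ii) fails. Then there are $\varepsilon>0$, integers $n_j\to\infty$, and functionals $\nu^j\in\mathcal C_{n_j}$ with $|\nu^j(f)|\geq\varepsilon$. By (\ref{eq:bdd}), we may assume that $\nu^j$ converges weakly to some $v\in\mathcal H$. By (\ref{eq:form}) and (\ref{eq:far}),
$$
[v,\theta]=\lim_{j\to\infty}\nu^j\big(K(\theta)-H(\theta)\big),\qquad\theta\in\D.
$$
Since $K(\theta-\theta_1)=\delta(\theta)$ and $H(\theta-\theta_1)=0$, another use of (\ref{eq:far}) gives
$$
[v,\theta-\theta_1]=\lim_{j\to\infty}\nu^j(\delta(\theta))=0.
$$
Hence $[v,\rho]=[v,\bar\rho_m]$ for every $m$, and the claim shows that $[v,\rho]=0$. But this says that $\nu^j(f)\to0$, a contradiction.

Finally, (ii) implies that $\theta(\phi^n(f))\to0$ for all $\theta\in\D_+$. As $\D$ separates points, $\phi^n(f)\to0$ weak$^*$.
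\end{proof}

\begin{rem}[Stopping times]
Let $\phi$ be the transition operator of a countable Markov chain $(X_k)$ with initial law $\sigma$. By the strong Markov property, $\mathcal C_n$ contains the law of $X_\tau$ on the event $\{\tau\leq n'\}$, for every stopping time $\tau\geq n$ and every $n'$. Taking for $\tau$ the first time $k\geq n$ at which $\pm f(X_k)>\varepsilon$, we see from (ii) that $f(X_k)\to0$ almost surely. This is the convergence theorem of Doob and Hunt.
\end{rem}

\section{The Poisson boundary and the asymptotic lift}\label{S:al}

We now turn the convergence theorem into a description of $B$ and of $N$. If $\kappa$ is a state of a norm-closed Jordan algebra $A$ of self-adjoint operators, the {\em weak closure} of $A$ with respect to $\kappa$ is $A_\kappa=pA^{**}$, where $p$ is the central support of $\kappa$ in $A^{**}$. For a $C^*$-algebra, the same definition gives the von Neumann algebra $\pi_\kappa(A)''$ of the GNS representation.

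\begin{lem}\label{lem:closure}
Let $\Lambda:A\to B^\sa$ be a unital Jordan homomorphism with weak$^*$-dense range, and put $\kappa=\sigma\circ\Lambda$. Then $\Lambda$ induces an isomorphism of $A_\kappa$ onto $B^\sa$. The same holds for a unital $*$-homomorphism of a $C^*$-algebra into $B$, when $B$ is a von Neumann algebra.
\end{lem}

\begin{proof}
The normal extension of $\Lambda$ to $A^{**}$ has weak$^*$-closed range, so it is surjective. Its kernel is $(\one-p)A^{**}$ for a central projection $p$ \cite[Chapter 4]{HS}. Since $\sigma$ is faithful on $B$, the support of $\kappa$ is $p$.
\end{proof}

\begin{thm}\label{thm:pm}
Let $(\phi,\sigma)$ be transient. Every element of the Martin compactification has a boundary value. The boundary value defines a homomorphism $\Lambda:\partial\to B^\sa$ with $\Lambda(K(\rho))=H(\rho)$. If $\kappa=\sigma\circ\Lambda$, then $\Lambda$ induces an isomorphism
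$$
\partial_\kappa\cong B^\sa.
$$
If $\phi$ is completely positive, the $C^*$-algebraic Martin boundary satisfies $\pi_\kappa(\partial)''\cong B$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}(i) and Lemma \ref{lem:reg}, the boundary value exists on the whole compactification and is a homomorphism. It sends $\delta(\rho)=K(\rho-\rho_1)$ to $H(\rho-\rho_1)=0$, so it passes to $\partial$. Its range is weak$^*$-dense by Lemma \ref{lem:dense}. Now apply Lemma \ref{lem:closure}.
\end{proof}

The state $\kappa$ is the harmonic measure, and (\ref{eq:H}) is the Poisson--Martin representation of the bounded harmonic elements.

We now drop the assumption of transience. Let $\phi$ be an arbitrary UP map on a von Neumann algebra $M$ that has a faithful normal state $\sigma$. Recall from \cite[Section 2]{AS} that the asymptotic lift of $\phi$ can be realized on the space $N$ of bounded sequences $(y_k)_{k\in\mathbb Z}$ in $M$ with $y_k=\phi(y_{k+1})$, where $\alpha(y)_k=y_{k-1}$ and $E(y)=y_0$. Its Jordan product is determined by its order and unit. Put
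$$
\omega_n=\sum_{k=0}^n2^{-k-1}\sigma_{n-k},\qquad n\geq0.
$$
These functionals are faithful, and $\omega_{n+1}\geq\omega_n\circ\phi$. For $j\geq0$ and self-adjoint $\rho\in M_*$ with $\pm\rho\leq c\,\omega_j$ for some $c$, consider the bounded sequence
\begin{equation}\label{eq:st}
K_n=\frac{d\rho_{n-j}}{d\omega_n},\qquad n\geq j.
\end{equation}
The shift $(x_n)\mapsto(x_{n-1})$ is an automorphism of $\ell^\infty(\mathbb N,M)/c_0(\mathbb N,M)$. Let $A$ be the closed unital Jordan algebra generated, in the self-adjoint part of this quotient, by the sequences (\ref{eq:st}) and all their translates.

\begin{thm}\label{thm:lift}
For every $x=(x_n)\in A$ the weak$^*$ limits
$$
\Lambda(x)_k=\lim_{n\to\infty}\phi^{n-k}(x_n),\qquad k\in\mathbb Z,
$$
exist, and $\omega_n\big((x_n-\Lambda(x)_n)^2\big)\to0$. The formula $\kappa(x)=\lim_n\omega_n(x_n)$ defines a state of $A$. The map $\Lambda$ is a Jordan homomorphism and induces an isomorphism
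$$
A_\kappa\cong N^\sa,
$$
under which the shift becomes $\alpha$ and the map $x\mapsto\lim_n\phi^n(x_n)$ becomes $E$.
\end{thm}

\begin{proof}
On $\tilde M=\ell^\infty(\mathbb N,M)$, consider the UP map and the normal state
$$
\tilde\phi(x)_n=\phi(x_{n+1}),\qquad\tilde\sigma(x)=\sum_{k\geq0}2^{-k-1}\sigma(x_k).
$$
An element of $N$ is determined by its terms with $k\geq0$, so the Poisson boundary of $\tilde\phi$ is $N$. The Green weight is $x\mapsto\sum_n\omega_n(x_n)$, which is faithful and semifinite. Thus $(\tilde\phi,\tilde\sigma)$ is transient.

The finitely supported elements of the corresponding space $\D$ are the finite sums of functionals $\tilde\rho(x)=\rho(x_j)$ with $\pm\rho\leq c\,\omega_j$. By (\ref{eq:delta}), $\delta(\tilde\rho)$ is $d\rho/d\omega_j$, placed at time $j$. It then follows from (\ref{eq:K}) that the Martin kernel of $\tilde\rho$ is the sequence (\ref{eq:st}), extended by $0$ for $n<j$.

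Let $(H_n)=H(\tilde\rho)\in N$, and put $f_n=K_n-H_n$ and $a_n=\omega_n(f_n^2)$. We claim that $a_n\to0$. For $n\geq j$,
$$
a_n=\rho_{n-j}(K_n)-2\rho(H_j)+\omega_n(H_n^2).
$$
Kadison's inequality gives $\omega_{n+1}(x^2)\geq\omega_n(\phi(x)^2)$ for self-adjoint $x$. So the last term increases with $n$, and it is bounded. For the same reason the first term, which equals $\max_x(2\rho_{n-j}(x)-\omega_n(x^2))$, decreases, and it is nonnegative. Hence $a_n$ converges. Moreover,
$$
\sum_{n<m}a_n=\sum_{k+l<m}2^{-k-1}\sigma_l(f_{k+l}^2)\leq\sum_{l<m}\tilde\sigma_l(f^2),
$$
and the right side is $o(m)$ by Theorem \ref{thm:main}(i). This proves the claim.

For each free ultrafilter $\mathcal U$ on $\mathbb N$, define
$$
P_{\mathcal U}(x)_k=\lim_{n\to\mathcal U}\phi^{n-k}(x_n),\qquad x\in\tilde M.
$$
These maps are boundary projections for $\tilde\phi$. They vanish on $c_0(\mathbb N,M)$, and $\tilde\sigma(P_{\mathcal U}(x))=\lim_{\mathcal U}\omega_n(x_n)$. Apply Lemma \ref{lem:reg} to this family. The resulting Jordan algebra $\mathcal R$ consists of the self-adjoint $x$ for which $\omega_n((x_n-y_n)^2)\to0$ for some $y\in N^\sa$. On $\mathcal R$ all the $P_{\mathcal U}$ agree, so the limits defining $\Lambda$ and $\kappa$ exist, and $\kappa=\tilde\sigma\circ\Lambda$.

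Composing $P_{\mathcal U}$ with the shift gives $\alpha\circ P_{\mathcal U'}$, where $\mathcal U'$ is a translate of $\mathcal U$. So the image of $\mathcal R$ modulo $c_0(\mathbb N,M)$ is invariant under the shift and its inverse, and $\Lambda$ intertwines the shift with $\alpha$. By the claim, this image contains the sequences (\ref{eq:st}), and hence it contains $A$. Finally, $\Lambda(A)$ is weak$^*$-dense in $N^\sa$ by Lemma \ref{lem:dense} and Remark \ref{rem:fs}, and Lemma \ref{lem:closure} completes the proof.
\end{proof}

Thus the Jordan product of $N$ always comes from the ambient product of $M$, applied term by term to the ratios (\ref{eq:st}), whether or not $N$ embeds in $M$.

\section{Random walks on discrete quantum groups}\label{S:qg}

In this section we prove the conjecture of Neshveyev and Tuset. We first recall the setting from \cite{NT}; see also \cite{Izu,Jor}.

The function algebra of a discrete quantum group is a product $M=\prod_s\mathcal B(H_s)$ of matrix algebras, with a comultiplication $\hat\Delta$. Let $c_c$ be the algebraic direct sum of the factors, let $c_0$ be its norm closure, and let $I_0$ be the unit of the one-dimensional factor that supports the counit $\varepsilon$. The right Haar weight has the form $\psi=\Tr(D\,\cdot\,)$ for a family $D=(D_s)$ of positive invertible matrices. It is normalized so that $\varepsilon=\psi(I_0\,\cdot\,)$.

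A random walk is given by a normal state $\mu$ that is a convex combination of the normalized restrictions of $\psi$ to the factors. Its Markov operator is $\phi=(\mu\otimes\iota)\hat\Delta$. Let $\check\phi$ be the Markov operator of the reversed walk. Both are completely positive UP maps that preserve the center and commute with $\operatorname{Ad}D^{it}$, and
\begin{equation}\label{eq:adj}
\psi(x\,\phi^n(y))=\psi(\check\phi^n(x)\,y),\qquad x,y\in c_c.
\end{equation}
In particular, the convolution power $\mu^n=\varepsilon\circ\phi^n$ has density $c_nD$, where $c_n=\check\phi^n(I_0)$ is central. The walk is assumed to be generating and transient, which means that every component of $g=\sum_nc_n$ is nonzero and finite. The Martin kernel of \cite{NT} is
$$
\mathsf K(x)=g^{-1}\sum_{n=0}^\infty\check\phi^n(x),\qquad x\in c_c.
$$
The Martin boundary $\mathsf A$ is the $C^*$-algebra generated by these kernels and $c_0$, taken modulo $c_0$.

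The path space is the infinite tensor product of copies of $(M,\mu)$, and the iterated comultiplications $j_n$ map $M$ into it. They pull the product state back to $\mu^n$. An element $a\in M$ is called {\em regular} if $j_n(a)$ converges in the strong$^*$ topology. Harmonic elements are regular, by martingale convergence. The regular elements form a $C^*$-algebra containing $c_0$, on which $\kappa=\lim_n\mu^n$ is a state. Assertions (i) and (ii) below constitute the conjecture.

\begin{thm}\label{thm:NT}
For every generating transient random walk on a discrete quantum group, the following hold.
\begin{enumerate}
\item[(i)] $\mathsf K(x)$ is regular for every $x\in c_c$.
\item[(ii)] $\kappa(\mathsf K(x)h)=\psi(xh)$ for every $x\in c_c$ and every $h\in B$.
\item[(iii)] The Poisson boundary $B$ is isomorphic to $\pi_\kappa(\mathsf A)''$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\sigma=\varepsilon$. Then $\sigma_n=\mu^n$, and $G=\psi(g\,\cdot\,)$ is faithful and semifinite. We extend $\delta$, $K$ and $H$ complex-linearly.

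For $x\in c_c$, put $\rho_x(y)=\psi(x\circ y)$. These are exactly the finitely supported normal functionals, and they belong to $\D+i\D$. Since $g$ is central, (\ref{eq:delta}) gives $\delta(\rho_y)=g^{-1}y$. By (\ref{eq:K}), (\ref{eq:adj}) and the adjoint of (\ref{eq:adj}),
$$
\rho_y(K(\rho_x))=\sum_n\psi\big(x\circ\phi^n(g^{-1}y)\big)=\sum_n\psi\big(\check\phi^n(x)\circ g^{-1}y\big)=\rho_y(\mathsf K(x))
$$
for all $y\in c_c$. Thus $\mathsf K(x)=K(\rho_x)$.

(i) The space $c_c$ is spanned by matrix units for bases that diagonalize the $D_s$. So we may assume that $DxD^{-1}=\lambda x$ with $\lambda>0$. Put $H=H(\rho_x)$ and $f=\mathsf K(x)-H$. By Theorem \ref{thm:main}, $H=\lim_n\phi^n(\mathsf K(x))$. Since $\phi$ and $\check\phi$ commute with $\operatorname{Ad}D^{it}$, the elements $\mathsf K(x)$, $H$ and $f$ all satisfy $DaD^{-1}=\lambda a$ in each factor. Consequently
$$
\mu^n(f^*y)=\lambda^{-1/2}\Tr\big(c_nD^{1/2}f^*D^{1/2}y\big),\qquad y\in M.
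$$
Write $f^*=\sum_{k=0}^3i^ka_k$ with $0\leq a_k\leq\|f\|\one$. Each of the functionals
$$
y\mapsto\Tr(c_nD^{1/2}a_kD^{1/2}y)
$$
lies between $0$ and $\|f\|\mu^n$, and hence belongs to $\|f\|\,\mathcal C_n$. Theorem \ref{thm:main}(ii), applied to the real and imaginary parts of $f$, now gives $\mu^n(f^*f)\to0$. Replacing $x$ by $x^*$ gives $\mu^n(ff^*)\to0$.

The support of $\mu$ is central, so the product state is faithful on the path space. Hence $j_n(f)\to0$ in the strong$^*$ topology. As $H$ is regular, so is $\mathsf K(x)$.

(ii) With $x$ as above and $h\in B$, (\ref{eq:H}) gives
$$
\lim_{n\to\infty}\mu^n(\mathsf K(x)\circ h)=\lim_{n\to\infty}\mu^n(H\circ h)=\sigma(H\bullet h)=\psi(x\circ h).
$$
The relation $DaD^{-1}=\lambda a$, for $a=x$ and $a=\mathsf K(x)$, implies
$$
\psi(hx)=\lambda^{-1}\psi(xh),\qquad\mu^n(h\mathsf K(x))=\lambda^{-1}\mu^n(\mathsf K(x)h).
$$
Cancelling the common factor $(1+\lambda^{-1})/2$ gives (ii).

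(iii) The elements of $c_0$ have boundary value $0$, because $G$ is finite on $c_c$. By Theorem \ref{thm:main}(i) and Lemma \ref{lem:reg}, the boundary value is therefore a unital $*$-homomorphism $\Lambda:\mathsf A\to B$, and $\sigma\circ\Lambda=\kappa$. Its range is weak$^*$-dense by Lemma \ref{lem:dense} and Remark \ref{rem:fs}, so Lemma \ref{lem:closure} applies.
\end{proof}

\begin{rem}[Strong convergence in general]
The quantum group structure enters the proof of (i) at just one point: it makes $\sigma_n(f^*\,\cdot\,)$ a combination, with bounded coefficients, of functionals in $\mathcal C_n$. The same argument gives $\sigma_n(f^2)\to0$ in Theorem \ref{thm:main} whenever the $\sigma_n$ are traces. For a general transient UP map, Theorem \ref{thm:main}(i) gives this limit along a set of times of density one, which is all that Theorem \ref{thm:pm} requires.
\end{rem}

\end{document}
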